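\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\L{\mathbb{L}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\W{\mathbb{W}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Mc{\mathcal{M}}
\def\Vc{\mathcal{V}}
\def\cf{\mathfrak{c}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
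\def\1{\mathbf{1}}
\allowdisplaybreaks

\title{Optimal contracts under moral hazard:\\ randomisation is enough, and it is needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the continuous-time principal--agent problem with drift control, in the martingale-measure formulation of Kr\v{s}ek and Possama\"i. Their existence theorem is restricted to contracts whose sensitivity to the output obeys a prescribed moment bound. We remove this restriction, by showing that a bound in $\L^p$, for any $p>1$, on the utility of the payment alone gives compactness. Hence an optimal contract exists whenever the problem is feasible and either payments must lie between zero and the liquidation value, or the principal's criterion is coercive. The data may be merely measurable in the output, the discount factor may be controlled, best responses need not be unique, and no convexity is required. When best responses are unique, every randomised contract is a limit of classical ones obeying the same bounds. Finally, we give an explicit model, with a risk-neutral principal, a risk-averse agent and a quadratic cost, in which an optimal contract exists but no classical or feedback contract is optimal.
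\end{abstract}

\section{Introduction}

A principal (`she') entrusts a project to an agent (`he'), whose effort she cannot observe, and pays him at a fixed date according to the output. She wants the contract that serves her best once his reaction is taken into account. This paper asks whether such a contract exists when time is continuous, and how much randomness it needs besides the output.

\medskip
The continuous-time theory starts with Holmstr\"om and Milgrom \cite{HM}. Following Sannikov \cite{San}, Cvitani\'c, Possama\"i, and Touzi \cite{CPT} turned the principal's problem into a control problem, in which the agent's continuation utility $Y$ is a state and its sensitivity $Z$ to the output is the control. The associated Hamilton--Jacobi--Bellman equation is degenerate, and results obtained through it concern particular models. Recent ones include Chen, Qian, and Qiao \cite{CQQ} for quadratic costs, Qian and Qiao \cite{QQ} on Sobolev regularity for separable costs, and Bovo, De Angelis, and Villeneuve \cite{BDV}, who construct an optimal contract adapted to the output under limited liability, for exponential utility and quadratic cost.

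\medskip
The other route is compactness, in the tradition of El Karoui, Nguyen, and Jeanblanc-Picqu\'e \cite{ENJ} and Haussmann and Lepeltier \cite{HL}. In one period, Kadan, Reny, and Swinkels \cite{KRS} obtain general existence results by allowing randomised mechanisms. In continuous time, Alvarez and Nadtochiy \cite{AN} optimise over a compact class of continuous contracts. The most general result we know of is due to Kr\v{s}ek and Possama\"i \cite{KP}, whose framework we adopt. They drive the output by a martingale measure, and prove in \cite[Theorem 4.18]{KP} that the principal has a best contract among those for which the $2q$-th moment of $Z$, and the $q'$-th moment of an orthogonal martingale, stay below a prescribed constant, where $1/q+1/q'<1$.

\medskip
Three questions are left open there. First, the bound on $Z$ is not part of the economic problem. It does not follow from bounds on payments, so the theorem does not give a global optimiser even under the motivating constraint $0\le\xi\le\ell(X)$, where $\xi$ is the payment and $\ell(X)$ the liquidation value. It is suggested in \cite[Section 5.5]{KP} that such a bound is unlikely to be avoidable. Second, it is not shown that constrained randomised contracts can be approximated by classical ones, see \cite[Section 6.3]{KP}. Third, the optimiser lives on an enlarged space, and it is not known whether it can be chosen of feedback form, see \cite[Section 4.2]{KP}.

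\medskip
We address all three. Our main result, Theorem \ref{thm:existence}, needs no bound on $Z$: an optimal contract exists if and only if the agent's terminal utility is bounded in $\L^p$, for some $p>1$, along some maximising sequence. This is automatic under $0\le\xi\le\ell(X)$, and under limited liability for the usual utilities. The statement fails for $p=1$. The reason why $Z$ needs no separate bound is that the agent's Hamiltonian grows only linearly in it. Large values of $Z$ on small sets are invisible in the drift and in the agent's response, while the quadratic variation they carry ends up in the orthogonal martingale, which the principal is free to choose. To exploit this, we avoid the martingale problem for $Y$, whose coefficients are quadratic in $Z$, and identify only the covariation of $Y$ with the noise. The argument also dispenses with the concavity, the convexity, the uncontrolled discount factor, the continuity in the output and the continuous best response assumed in \cite{KP}.

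\medskip
Theorem \ref{thm:density} shows that, for a unique best response, randomised contracts are limits of classical ones, with bounds on payments and participation preserved exactly. Theorem \ref{thm:feedback} answers the third question negatively. In an explicit time-homogeneous model the optimum is attained, but not by a classical contract, nor by a feedback contract, nor with the help of any independent source of randomness. The optimal continuation utility there is a sticky diffusion. Sticky continuation utilities were discovered by Zhu \cite{Zhu} in a risk-neutral model with shirking, and the absence of a strong solution for sticky Brownian motion is due to Chitashvili \cite{Chi} and Warren \cite{War97}. Control problems whose optimal dynamics have no strong solution appear in Wang and Zhang \cite{WZ} and Cox and Robinson \cite{CR}.

\medskip
Section \ref{sec:prelim} collects two tools and Section \ref{sec:agent} describes the agent's problem. Section \ref{sec:principal} contains the results on the principal's problem, and Section \ref{sec:remarks} discusses their sharpness and scope. The technical proofs are in the appendices.

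\medskip
{\small\textbf{Notations:} We fix $T>0$ and $d\in\N^\star$. We write $\Cc$ for the space of continuous paths from $[0,T]$ to $\R^d$, $\|\cdot\|_\infty$ for its norm and $\W$ for the Wiener measure. We set $V\coloneqq[0,1]$, and $|B|$ is the Lebesgue measure of $B\subset V$. The norm of $\L^p(\P)$ is $\|\cdot\|_p$, and $\L^{1+}\coloneqq\bigcup_{p>1}\L^p$. A function of two variables is \emph{Carath\'eodory} if it is Borel-measurable, real-valued and continuous in the second one. The constant $C$ may change from line to line.}

\section{Preliminaries}\label{sec:prelim}

For martingale measures and their stochastic integrals we refer to Walsh \cite{Wal}, El Karoui and M\'el\'eard \cite{EM}, and the summary in \cite[Section 2]{KP}.

\begin{definition}
A \emph{basis} is a filtered probability space $(\Omega,\Fc_T,\F,\P)$ satisfying the usual conditions, together with a $d$-dimensional continuous martingale measure $M$ on $V$ such that $[M^i(B),M^j(B')]_t=\1_{\{i=j\}}|B\cap B'|t$. We call $M$ a white noise, and write $W\coloneqq M(V)$, which is a Brownian motion. A martingale is \emph{orthogonal to} $M$ if its covariation with every $M(B)$ vanishes.
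\end{definition}

The first tool is \cite[Theorem III-2]{EM}, see also \cite[Lemma 2.11]{KP}. If $(m_t)_{t\in[0,T]}$ is a predictable process of probability measures on a Polish space, there is a map $\theta_t(v)$, jointly measurable and predictable, such that $m_t$ is the image of the Lebesgue measure on $V$ under $\theta_t(\cdot)$. The second tool replaces continuity in the output.

\begin{lemma}\label{lem:young}
Let $e$ and $(e_n)_{n\in\N^\star}$ be random variables in a Polish space, all with the same law.

\smallskip
$(i)$ Let $(e_n,\theta_n)$ converge in law to $(e,\theta)$, where the second components also take values in a Polish space. Let $\Phi$ be Borel-measurable, $(-\infty,\infty]$-valued and lower-semicontinuous in the second variable. Assume that $\Phi\ge-\Psi$ for a Carath\'eodory $\Psi\ge0$ such that $(\Psi(e_n,\theta_n))_n$ is uniformly integrable. Then $\E[\Phi(e,\theta)]\le\liminf_n\E[\Phi(e_n,\theta_n)]$. In particular, the expectations converge if $\Phi$ is Carath\'eodory and $(\Phi(e_n,\theta_n))_n$ is uniformly integrable.

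\smallskip
$(ii)$ If $e_n\to e$ in probability, then $g(e_n)\to g(e)$ in probability for every Borel map $g$ into a Polish space.
\end{lemma}

\begin{proof}
Item $(i)$ is the lower-semicontinuity theorem for Young measures, see Balder \cite{Bal} and Jacod and M\'emin \cite{JM}. Item $(ii)$ follows from Lusin's theorem.
\end{proof}

\section{Relaxed agent's problem}\label{sec:agent}

\subsection{The model}

On a basis, the output is the unique strong solution of $\d X_t=\sigma(t,X_{\cdot\wedge t})\d W_t$, $X_0=x_0$. As in \cite[Assumption 3.2]{KP}, $\sigma$ is bounded and has full column rank. Thus $X$ is a non-anticipative Borel function of $W$, and both generate the same augmented filtration $\F^W$. Since no continuity in the path will be needed, we write all data as functions of $W$.

\medskip
Let $U$ be a Polish space. The drift $\lambda_t(w,u)\in\R^d$, the cost $f_t(w,u)\in\R$ and the discount rate $k_t(w,u)\in\R$ are Borel functions on $[0,T]\times\Cc\times U$, non-anticipative in $w$. For $(y,z)\in\R\times\R^d$ we set
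\begin{gather*}
h_t(w,y,z,u)\coloneqq\lambda_t(w,u)\cdot z-f_t(w,u)-k_t(w,u)y,\qquad H_t(w,y,z)\coloneqq\sup_{u\in U}h_t(w,y,z,u),\\
\Gamma_t(w)\coloneqq\big\{(y,z,\lambda_t(w,u)):(y,z,u)\in\R\times\R^d\times U,\ h_t(w,y,z,u)=H_t(w,y,z)\big\}.
\end{gather*}

\begin{assumption}\label{ass:agent}
$(i)$ The maps $\lambda$ and $k$ are bounded.

$(ii)$ The supremum defining $H$ is attained at some $a_t(w,y,z)$, with $a$ Borel-measurable and non-anticipative, and $\int_0^T|H_t(W,0,0)|\d t\in\L^{p_0}$ for some $p_0>1$.

$(iii)$ The set $\Gamma_t(w)$ is closed for every $(t,w)$.
\end{assumption}

By $(i)$, $H$ is uniformly Lipschitz-continuous in $(y,z)$. The next condition is not needed for existence.

\begin{assumption}\label{ass:unique}
For every $(t,w,y,z)$, the map $\lambda_t(w,\cdot)$ takes a single value $\hat\lambda_t(w,y,z)$ on the set of maximisers of $h_t(w,y,z,\cdot)$.
\end{assumption}

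\begin{remark}\label{rem:ass}
$(i)$ Assumption \ref{ass:agent}.$(iii)$ holds if $U$ is compact, $\lambda$ and $k$ are continuous in $u$, and $f$ is lower-semicontinuous in $u$. Finite action sets are thus allowed.

\smallskip
$(ii)$ Assumptions \ref{ass:agent}.$(iii)$ and \ref{ass:unique} both hold if $\lambda_t(w,a_t(w,y,z))$ is continuous in $(y,z)$, as is required in \cite[Assumption 4.12]{KP}. Indeed, this map selects the subdifferential of the convex function $H_t(w,y,\cdot)$, which is then differentiable, and $\hat\lambda=\partial_zH$.

\smallskip
$(iii)$ An uncontrolled discount rate which is only bounded from below, as in \cite[Section 4.1]{KP}, reduces to $k=0$ once the discount factor is absorbed in the cost and in the terminal utility.
\end{remark}

A control is a $U$-valued map $A_t(v)$, measurable for the product of the progressive $\sigma$-algebra and the Borel sets of $V$. We write $\Ac$ for the set of controls, and define $\d\P^A\coloneqq D^A\d\P$, with expectation $\E^A$, by
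\[
D^A\coloneqq\exp\bigg(\int_0^T\!\!\int_V\lambda_t(W,A_t(v))\cdot M(\d v,\d t)-\frac12\int_0^T\!\!\int_V|\lambda_t(W,A_t(v))|^2\d v\,\d t\bigg).
\]
Under $\P^A$, $\widetilde M^A(\d v,\d t)\coloneqq M(\d v,\d t)-\lambda_t(W,A_t(v))\d v\,\d t$ is a white noise. The moments of $D^A$ and $1/D^A$ are bounded independently of the basis and of $A$. Hence, for $1\le q<p$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\cdot\|_{\L^q(\P^A)}\le C\|\cdot\|_{\L^p(\P)},\qquad\|\cdot\|_{\L^q(\P)}\le C\|\cdot\|_{\L^p(\P^A)}.
\end{equation}

\subsection{The agent's problem and incentive compatibility}

We describe a payment $\xi$ by its utility $\zeta=U_a(\xi)$ for the agent, where $U_a$ is injective. As in \cite[Definition 3.9]{KP}, we require $\zeta\in\L^{1+}(\P)$. With $K^A_t\coloneqq\exp(-\int_0^t\int_Vk_s(W,A_s(v))\d v\,\d s)$, the agent solves
\[
V^a(\zeta)\coloneqq\sup_{A\in\Ac}v^a(\zeta,A),\qquad v^a(\zeta,A)\coloneqq\E^A\bigg[K^A_T\zeta-\int_0^T\!\!\int_VK^A_tf_t(W,A_t(v))\d v\,\d t\bigg].
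\]
The following is, in essence, \cite[Theorems 3.13 and A.6]{KP}. Appendix \ref{app:bsde} gives a short proof of the form we need.

\begin{proposition}\label{prop:bsde}
Let Assumption \ref{ass:agent} hold, and let $p\in(1,p_0]$ and $\zeta\in\L^p(\P)$. There is a unique triple $(Y,Z,L)$, with $L$ a martingale orthogonal to $M$ and null at $0$, such that
\begin{gather}
Y_t=\zeta+\int_t^T\!\!\int_VH_s(W,Y_s,Z_s(v))\d v\,\d s-\int_t^T\!\!\int_VZ_s(v)\cdot M(\d v,\d s)-\int_t^T\d L_s,\quad t\in[0,T],\label{eq:bsde}\\
\|(Y,Z,L)\|_p\coloneqq\Big\|\sup_{t\le T}|Y_t|\Big\|_p+\bigg\|\bigg(\int_0^T\!\!\int_V|Z_t(v)|^2\d v\,\d t+[L]_T\bigg)^{1/2}\bigg\|_p<\infty.\nonumber
\end{gather}
We have $\|(Y,Z,L)\|_p\le C(1+\|\zeta\|_p)$, and $\zeta\longmapsto(Y,Z,L)$ is $C$--Lipschitz-continuous, with $C$ independent of the basis. Moreover $V^a(\zeta)=\E[Y_0]$, and $A\in\Ac$ is optimal if and only if $A_t(v)$ maximises $h_t(W,Y_t,Z_t(v),\cdot)$, $\d t\otimes\d v\otimes\P$--a.e.
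\end{proposition}

\begin{definition}
A \emph{contract} $\cf$ consists of a basis, of some $\zeta\in\L^{1+}(\P)$ and of an optimal response $A$ to $\zeta$. It is a \emph{feedback} contract if $\F$ is the augmented filtration generated by $M$. It is \emph{classical} if $\zeta$ is $\Fc^W_T$-measurable, and $A$ is $\F^W$-progressive and does not depend on $v$.
\end{definition}

Feedback contracts are those of \cite[Section 4.2]{KP}, and classical ones those of \cite{CPT}. If $\zeta$ is $\Fc^W_T$-measurable, the solution of \eqref{eq:bsde} on any basis is that of the usual Brownian equation, by uniqueness. Then $a_t(W,Y_t,Z_t)$ is a classical optimal response.

\section{Relaxed principal's problem: existence, approximation and feedback}\label{sec:principal}

The principal's criterion is a function $F(w,y)$ of the path and of the agent's utility. It stands for $U_p(X,U_a^{-1}(y))$, where $U_p$ is her utility, and equals $-\infty$ when $y$ is outside the range of $U_a$. Constraints are given by a reservation utility $r_0\in[-\infty,\infty)$ and a family $(g^i)_{i\in I}$ of arbitrary cardinality.

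\begin{assumption}\label{ass:principal}
Each of the functions $-F$ and $g^i$, $i\in I$, is a Borel map from $\Cc\times\R$ to $(-\infty,\infty]$, lower-semicontinuous in $y$, and bounded from below by $-\phi(w)-C|y|$, for some $C\ge0$ and some non-negative $\phi\in\L^{1+}(\W)$ which may depend on the function.
\end{assumption}

A contract is \emph{admissible} if $V^a(\zeta)\ge r_0$ and $\E^A[g^i(W,\zeta)]\le0$ for all $i\in I$. This includes almost sure constraints with closed sections, through indicator functions. The principal's problem is
\[
V^p\coloneqq\sup\{J(\cf):\cf\text{ admissible}\},\qquad J(\cf)\coloneqq\E^A[F(W,\zeta)].
\]
The basis is part of her choice, as in the weak formulation of \cite{KP}. An optimal contract therefore also solves the strong problem posed on its own basis.

\subsection{Existence of optimal contracts}

We write $\cf_n\to\cf$ if $V^a(\zeta_n)\to V^a(\zeta)$ and the laws of $(W^n,\zeta_n,D^{A_n})$ under the reference measures $\P_n$ converge weakly on $\Cc\times\R\times(0,\infty)$ to that of $(W,\zeta,D^A)$. The core of the paper is the following result, proved in Appendix \ref{app:compact}.

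\begin{theorem}\label{thm:compact}
Let Assumption \ref{ass:agent} hold. Every sequence of contracts with $\sup_n\|\zeta_n\|_p<\infty$ for some $p>1$ has a subsequence which converges to a contract.
\end{theorem}

\begin{theorem}\label{thm:existence}
Let Assumptions \ref{ass:agent} and \ref{ass:principal} hold.

\smallskip
$(i)$ For all $p>1$ and $R>0$, $J$ attains its maximum over the admissible contracts with $\E^A[|\zeta|^p]\le R$, provided that there is one.

\smallskip
$(ii)$ An optimal contract exists if and only if there are $p>1$ and admissible contracts $(\cf_n)_{n\in\N^\star}$ with $J(\cf_n)\to V^p$ and $\sup_n\E^{A_n}[|\zeta_n|^p]<\infty$.
\end{theorem}

\begin{proof}
Take a maximising sequence for $(i)$. By \eqref{eq:holder} it is bounded in $\L^q(\P_n)$ for $q\in(1,p)$, so a subsequence converges to a contract $\cf$. Let $g$ be one of the functions $-F$, $g^i$ or $|y|^p$. The map $(w,y,D)\longmapsto Dg(w,y)$ is lower-semicontinuous in $(y,D)\in\R\times(0,\infty)$. It is bounded from below by $-D(\phi(w)+C|y|)$, which is bounded along the sequence in $\L^{q'}$ for some $q'>1$. Since every $W^n$ has law $\W$, Lemma \ref{lem:young}.$(i)$ gives
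\[
\E^A[g(W,\zeta)]\le\liminf_{n\to\infty}\E^{A_n}[g(W^n,\zeta_n)].
\]
As also $V^a(\zeta)\ge r_0$, the contract $\cf$ is a maximiser. In $(ii)$, sufficiency follows from $(i)$, and necessity from taking a constant sequence.
\end{proof}

\begin{corollary}\label{cor:coercive}
Let Assumptions \ref{ass:agent} and \ref{ass:principal} hold, and let $V^p>-\infty$. An optimal contract exists under either of the following conditions, where $\psi\in\L^{1+}(\W)$.

\smallskip
$(i)$ For some $c>0$ and $p>1$, every admissible contract satisfies $F(W,\zeta)\le\psi(W)-c|\zeta|^p$.

$(ii)$ Every admissible contract satisfies $|\zeta|\le\psi(W)$.
\end{corollary}

\begin{proof}
By \eqref{eq:holder}, $\E^A[|\psi(W)|^p]$ is bounded over all contracts for $p\ge1$ close enough to $1$. Under $(i)$ we have $c\,\E^A[|\zeta|^p]\le C-J(\cf)$. In both cases Theorem \ref{thm:existence}.$(ii)$ applies to any maximising sequence.
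\end{proof}

\begin{example}
Let $U_p(X,\xi)=\ell(X)-\xi$ with $\ell(X)\in\L^{1+}$, let $U_a$ be continuous, strictly increasing and concave on $[0,\infty)$, and assume $V^p>-\infty$. Under the constraint $0\le\xi\le\ell(X)$, condition $(ii)$ holds. Under limited liability $\xi\ge0$ alone, condition $(i)$ holds with $p=1/\alpha$ as soon as $U_a(c)\le C(1+c^\alpha)$ for some $\alpha\in(0,1)$. This covers an agent with exponential utility and a bounded monetary cost of effort, for whom $f=0$ and the discount rate is controlled.
\end{example}

\subsection{Comparison with classical contracts}

Let $\underline\zeta\le\overline\zeta$ be Borel maps from $\Cc$ to $[-\infty,\infty]$, and consider the constraint
\begin{equation}\label{eq:bounds}
\underline\zeta(W)\le\zeta\le\overline\zeta(W).
\end{equation}

\begin{theorem}\label{thm:density}
Let Assumptions \ref{ass:agent} and \ref{ass:unique} hold. For every contract $\cf$ satisfying \eqref{eq:bounds}, there are classical contracts $\cf_n\to\cf$ satisfying \eqref{eq:bounds}, with $V^a(\zeta_n)\ge V^a(\zeta)$ and $\sup_n\|\zeta_n\|_q<\infty$ for some $q>1$.

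\smallskip
Assume further that \eqref{eq:bounds} and participation are the only constraints, and that for real $y\in[\underline\zeta(w),\overline\zeta(w)]$ the function $F$ is continuous in $y$, with $|F(w,y)|\le\phi(w)+C|y|$ for some $\phi\in\L^{1+}(\W)$. Then $V^p$ is the supremum of $J$ over admissible classical contracts.
\end{theorem}

The first part is proved in Appendix \ref{app:density}. The second follows from it, by Lemma \ref{lem:young}.$(i)$ applied to $DF(w,(\underline\zeta(w)\vee y)\wedge\overline\zeta(w))$. For instance, in the example above with $0\le\xi\le\ell(X)$ and a unique best response, randomisation makes the supremum attained without increasing it.

\subsection{Feedback contracts need not be optimal}

We say that a basis is of \emph{product type} if there is a $\sigma$-algebra $\Gc$, independent of $W$, such that $\Fc_t\subset\Fc^W_t\vee\Gc$ for all $t$. The basis of a feedback contract is of this type, with $\Gc$ generated by the variables $M_t(B)-|B|W_t$. It remains so after adding any independent filtration.

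\medskip
Consider the following model, for an arbitrary horizon $T$:
\begin{equation}\label{eq:model}
d=1,\quad X=W,\quad U=[0,1],\quad\lambda=u,\quad f(u)=2u+\tfrac12u^2,\quad k=7,\quad r_0=-1,\quad F(w,y)=w_T-G(y).
\end{equation}
Here $G(y)\coloneqq\infty$ for $y\ge0$, and on $(-\infty,0)$ the function $G$ is given by $G(-\infty)=0$ and
\[
G'(y)\coloneqq\frac17\exp\Big(-\frac{7y^2+5y-2}{9}\Big),\quad y\le-1,\qquad G'(y)\coloneqq-\frac1{7y},\quad-1\le y<0.
\]
The ratio $G''/G'$ equals $-(14y+5)/9$ on the first interval and $1/|y|$ on the second. Thus $G$ is $C^2$ on $(-\infty,0)$, and $G''\ge G'>0$. The principal is risk-neutral and pays $\xi=G(\zeta)>0$. The agent's utility $U_a=G^{-1}$ is increasing, strictly concave, and exponential for large payments. His unique best response is $a(z)=(z-2)^+\wedge1$, and Assumptions \ref{ass:agent}, \ref{ass:unique} and \ref{ass:principal} hold, with $F$ concave.

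\begin{theorem}\label{thm:feedback}
In the model \eqref{eq:model}, the following hold.

\smallskip
$(i)$ $V^p=T-G(-1)$, and this value is attained.

$(ii)$ $V^p$ is also the supremum of $J$ over admissible classical contracts.

$(iii)$ No optimal contract has a basis of product type. In particular, no feedback contract and no classical contract is optimal.

\smallskip
These statements remain true under the additional constraint $-C_0(1+\|W\|_\infty)\le\zeta\le-1$, for $C_0$ large enough. The model then falls under Corollary \ref{cor:coercive}.$(ii)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a pointwise inequality.} For $y<0$ and $z\in\R$, set
\[
\Phi(y,z)\coloneqq a(z)-\big(7y+f(a(z))\big)G'(y)-\tfrac12z^2G''(y).
\]
We claim that $\Phi\le1$, with equality exactly when $z=0$ and $y\ge-1$, or $z=3$ and $y\le-1$.

The function $\Phi(y,0)=7|y|G'(y)$ equals $1$ on $[-1,0)$. On $(-\infty,-1)$ it is strictly increasing, since its logarithmic derivative is $G''/G'-1/|y|>0$. Next, $\Phi(y,3)=1-(7y+\frac52)G'-\frac92G''$ equals $1$ for $y\le-1$, and equals $2-\frac{5}{14|y|}-\frac{9}{14y^2}<1$ for $y\in(-1,0)$. Since $G''>0$, we have $\Phi(y,z)<\Phi(y,0)$ for $z\le2$, $z\ne0$, and $\Phi(y,z)<\Phi(y,3)$ for $z>3$. Finally, for $u\in(0,1)$,
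\[
(1-u)\Phi(y,0)+u\Phi(y,3)-\Phi(y,2+u)=\tfrac12(1-u)\big((4-u)G''(y)-uG'(y)\big)>0.
\]
This proves the claim.

\medskip
\emph{Step 2: verification.} Let $\cf$ be admissible with $J(\cf)>-\infty$, so that $\zeta<0$ and $G(\zeta)\in\L^1(\P^A)$. By Proposition \ref{prop:bsde}, $A=a(Z)$ and
\[
\d Y_t=\Big(7Y_t+\int_Vf(A_t(v))\d v\Big)\d t+\int_VZ_t(v)\widetilde M^A(\d v,\d t)+\d L_t.
\]
As $f\ge0$, we get $Y_\tau\le\e^{-7T}\E^A[\zeta|\Fc_\tau]$ for every stopping time $\tau$, and in particular $\sup_tY_t<0$. Because $G'(y)\le1/(7|y|)$, we have $G(\e^{-7T}y)\le G(y)+T$. Jensen's inequality then gives $0\le G(Y_\tau)\le\E^A[G(\zeta)|\Fc_\tau]+T$, so the family $(G(Y_\tau))_\tau$ is uniformly integrable. It\^o's formula for $W-G(Y)$ under $\P^A$, localisation and monotone convergence yield
\begin{equation}\label{eq:verif}
J(\cf)=T-\E[G(Y_0)]-\E^A\bigg[\int_0^T\!\!\int_V\big(1-\Phi(Y_t,Z_t(v))\big)\d v\,\d t+S\bigg],
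\end{equation}
where
\[
S\coloneqq\frac12\int_0^TG''(Y_{t-})\d[L]^c_t+\sum_{0<t\le T}\big(G(Y_t)-G(Y_{t-})-G'(Y_{t-})\Delta L_t\big).
\]
We have $S\ge0$, and $S=0$ a.s.\ only if $L=0$. Since $\E[Y_0]\ge-1$, it follows that $J(\cf)\le T-G(-1)$. Equality holds if and only if $Y_0=-1$, $L=0$ and $\Phi(Y,Z)=1$ a.e.

\medskip
\emph{Step 3: the case of equality.} Suppose that equality holds. Then $Y$ is continuous, and by Step 1, $Z=3$ on $\{Y<-1\}$ and $Z=0$ on $\{Y>-1\}$. The occupation times formula gives $\int_0^T\1_{\{Y_t=-1\}}\d[Y]_t=0$, so $Z=0$ a.e.\ on $\{Y=-1\}$ as well. On an interval where $Y>-1$ we have $\d Y_t=7Y_t\d t$, so $Y$ decreases there. Hence $Y$ never exceeds $-1$. Since $H(y,0)=-7y$ and $H(y,3)=\frac12-7y$, equation \eqref{eq:bsde} shows that $R\coloneqq-(1+Y)/3$ solves, under $\P$,
\begin{equation}\label{eq:sticky}
R_t=\int_0^tb(R_s)\d s-\int_0^t\1_{\{R_s>0\}}\d W_s,\qquad R\ge0,\qquad\text{where }b(r)\coloneqq\tfrac73+7r+\tfrac16\1_{\{r>0\}}.
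\end{equation}
Conversely, let $R$ solve \eqref{eq:sticky} on some basis. Then $(Y,Z,L)\coloneqq(-1-3R,3\1_{\{R>0\}},0)$ solves \eqref{eq:bsde} with $\zeta\coloneqq Y_T$, and gives equality.

By Lemma \ref{lem:sticky}, equation \eqref{eq:sticky} has a solution on some basis, every solution is bounded by $C(1+\|W\|_\infty)$, and there is no solution on a basis of product type. This proves $(i)$ and $(iii)$, with or without the additional constraint. Under that constraint $|F(w,y)|\le|w_T|+G(-1)$, so Theorem \ref{thm:density} gives $(ii)$, which then holds without the constraint too.
\end{proof}

\section{Additional remarks and examples}\label{sec:remarks}

\subsection{Bounded payments do not bound the sensitivity}

On each of the sets used in \cite[Theorem 4.18]{KP}, the discounted terminal utility is bounded in some $\L^p$ with $p>1$, by \cite[Lemma D.2]{KP}. Whenever one of these sets contains a maximising sequence, the criterion of Theorem \ref{thm:existence}.$(ii)$ is thus met. In the other direction, bounded payments do not fit in any one of these sets. Take $d=1$, $\lambda=f=k=0$ and $\zeta_\varepsilon\coloneqq\1_{\{W_\varepsilon>0\}}$. Then $\E[\int_0^\varepsilon Z_t^2\d t]=1/4$, so
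\[
\E\bigg[\int_0^T|Z_t|^{2q}\d t\bigg]\ge4^{-q}\varepsilon^{1-q}\longrightarrow\infty\quad\text{as }\varepsilon\to0,\text{ for every }q>1.
\]
These contracts nevertheless converge, to a coin tossed independently of the output.

\subsection{The exponent $p=1$ is not enough}

Take $d=1$, $\lambda=f=k=0$, $r_0=1$, the constraint $\zeta\ge0$, and $F(w,y)=-(1+\e^{-|w_T|})y$. Every admissible contract satisfies $F(W,\zeta)\le-|\zeta|$ and $J(\cf)<-1$. The contracts $\zeta_n\coloneqq\1_{\{|W_T|>n\}}/\P[|W_T|>n]$ are admissible and bounded in $\L^1$, and $J(\cf_n)\to-1$. Hence no optimal contract exists, and Theorem \ref{thm:existence} and Corollary \ref{cor:coercive}.$(i)$ both fail for $p=1$.

\subsection{Scope of the results}

As in \cite{KP}, the agent controls only the drift, and $\lambda$ is bounded. We make no claim about volatility control. For models outside Corollary \ref{cor:coercive}, such as those with arbitrarily large penalties, the criterion of Theorem \ref{thm:existence}.$(ii)$ remains valid but has to be checked separately.

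\appendix

\section{BSDEs}\label{app:bsde}

\begin{proof}[Proof of Proposition \ref{prop:bsde}]
Apply the Kunita--Watanabe decomposition to the continuous part of a martingale $\Mc$. This gives $\Mc=\Mc_0+\int\!\int Z\cdot M+L$, with $L$ orthogonal to $M$ and $[\Mc]=\int\!\int|Z|^2\d v\,\d t+[L]$. Given $(y,z)$ on $[T-\delta,T]$, decompose in this way the martingale closed by $\zeta+\int_{T-\delta}^T\int_VH_s(W,y_s,z_s(v))\d v\,\d s$, and define $Y$ by subtracting the running integral of $H$. By the inequalities of Doob and Burkholder--Davis--Gundy, the map $(y,z)\longmapsto(Y,Z,L)$ is Lipschitz-continuous for $\|\cdot\|_p$, with constant $C(\delta+\sqrt\delta)$. It is a contraction for some $\delta$ depending only on $p$ and on the bounds for $\lambda$ and $k$. Iterating over finitely many intervals gives existence, uniqueness and both estimates.

For $A\in\Ac$, apply It\^o's formula to $K^AY$. The integrals against $\widetilde M^A$ and $L$ are $\P^A$-martingales, by orthogonality and \eqref{eq:holder}. As $\P^A=\P$ on $\Fc_0$, we obtain
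\[
v^a(\zeta,A)=\E[Y_0]-\E^A\bigg[\int_0^T\!\!\int_VK^A_t\big(H_t(W,Y_t,Z_t(v))-h_t(W,Y_t,Z_t(v),A_t(v))\big)\d v\,\d t\bigg].
\]
The integrand is non-negative, and vanishes for $A_t(v)=a_t(W,Y_t,Z_t(v))$.
\end{proof}

Under Assumption \ref{ass:unique}, we write $D(Y,Z)$ for the density defined like $D^A$, with integrand $\hat\lambda_t(W,Y_t,Z_t(v))$. It is the density of every optimal response when $(Y,Z,L)$ solves \eqref{eq:bsde}.

\begin{lemma}\label{lem:stab}
Let Assumptions \ref{ass:agent} and \ref{ass:unique} hold. Then $\hat\lambda$ is continuous in $(y,z)$. On a given basis, if $(Y^n,Z^n)$ is bounded in measure and $(Y^n-\tilde Y^n,Z^n-\tilde Z^n)\to0$ in measure, for $\d t\otimes\d v\otimes\P$, then $D(Y^n,Z^n)/D(\tilde Y^n,\tilde Z^n)\to1$ in probability.
\end{lemma}

\begin{proof}
A bounded map with a closed graph is continuous. Thus $\hat\lambda_t(W,\cdot)$ is uniformly continuous on bounded sets, with a modulus that does not depend on $n$. The difference of the two integrands therefore tends to $0$ in measure, and in $\L^2$ by boundedness. We conclude by It\^o's isometry.
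\end{proof}

\section{Proof of Theorem \ref{thm:compact}}\label{app:compact}

We may assume $p\le p_0$. Let $(Y^n,Z^n,L^n)$ solve \eqref{eq:bsde} for $\zeta_n$, on a basis with white noise $M^n$. These triples are bounded for $\|\cdot\|_p$. Set $\Mc^n\coloneqq Y^n_0+\int\!\int Z^n\cdot M^n+L^n$.

\medskip
\emph{Step 1: tightness.} Let $S$ be the product of $\R^d$ with a closed ball containing the values of $\lambda$, and denote its elements by $\theta=(z,l)$. Define
\[
\theta^n_t(v)\coloneqq\big(Z^n_t(v),\lambda_t(W^n,A_{n,t}(v))\big),\qquad N^n_t(\varphi)\coloneqq\int_0^t\!\!\int_V\varphi(\theta^n_s(v))M^n(\d v,\d s),
\]
and let $m^n_t$ be the image of the Lebesgue measure under $\theta^n_t(\cdot)$. Fix bounded continuous functions $(\varphi_j)_{j\in\N}$ on $S$, including the constant $1$, the coordinates $l^1,\dots,l^d$, and a dense subset of $C_c(S)$. Let $\Vc$ be the Polish space of measures $m=m_t(\d\theta)\d t$ on $[0,T]\times S$, with each $m_t$ a probability and $\int|z|\d m<\infty$, under the $1$-Wasserstein topology. We claim that
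\[
\Xi^n\coloneqq\big(W^n,m^n,(N^n(\varphi_j))_{j\in\N},Y^n,\zeta_n\big)\quad\text{is tight in}\quad\Omega\coloneqq\Cc\times\Vc\times\Cc^\N\times\L^1([0,T])\times\R.
\]
The sets $\{m:\int|z|^2\d m\le R\}$ are compact in $\Vc$, which takes care of $m^n$. The brackets of $N^n(\varphi_j)$ have bounded densities, so these martingales are tight and bounded in every $\L^r$. For $Y^n$ we argue in the spirit of Meyer and Zheng \cite{MZ}. Let $T/\delta$ be an integer, and let $Y^{n,\delta}$ equal $Y^n_{i\delta}$ on $[i\delta,(i+1)\delta)$. By the inequalities of Davis and Cauchy--Schwarz,
\[
\E\bigg[\int_0^T|Y^n_t-Y^{n,\delta}_t|\d t\bigg]\le C\delta\sum_i\E\Big[\big([\Mc^n]_{(i+1)\delta}-[\Mc^n]_{i\delta}\big)^{1/2}\Big]+C\delta\le C\sqrt\delta.
\]
For fixed $\delta$, the sequence $(Y^{n,\delta})_n$ is tight in a finite-dimensional subspace. Hence $(Y^n)_n$ is tight.

Along a subsequence, the laws of $\Xi^n$ converge to some $\P$ on $\Omega$. Denote the canonical element by $\Xi=(W,m,(N(\varphi_j))_j,Y,\zeta)$. We have $W=N(1)$, and by lower-semicontinuity the variables $\zeta$, $\int_0^T|Y_t|\d t$ and $(\int|z|^2\d m)^{1/2}$ belong to $\L^p(\P)$.

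\medskip
\emph{Step 2: identities which pass to the limit.} Define on $\Omega$
\[
Q_t\coloneqq\int_0^t\!\!\int_SH_s(W,Y_s,z)m_s(\d\theta)\d s,\qquad\eta\coloneqq\zeta+Q_T,
\]
with $Q\coloneqq0$ on the null set where $\int_0^T|H_s(W,0,0)|\d s=\infty$. These functionals are Carath\'eodory, the first variable being $W$ and the second one the remaining coordinates. Indeed, they are Lipschitz-continuous in $Y$. They are continuous in $m$ by Lemma \ref{lem:young}.$(i)$, applied with time as the first variable, because $H$ grows linearly in $z$ and convergence in $\Vc$ makes $|z|$ uniformly integrable. The same holds for integrals of $z\varphi_j$ and $\varphi_i\varphi_j$ against $m$.

Let $\Xi_{|s}$ consist of the restrictions of $W$, $m$, $(N(\varphi_j))_j$ and $Y$ to $[0,s]$. It is a continuous function of $\Xi$. For $s<t\le T$, write $N_{s,t}\coloneqq N_t-N_s$. We claim that for every bounded continuous function $\Psi$ of $\Xi_{|s}$,
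\begin{gather}
\E[\Psi N_{s,t}(\varphi_j)]=0,\qquad\E\big[\Psi N_{s,t}(\varphi_i)N_{s,t}(\varphi_j)^\top\big]=\E\bigg[\Psi\int_s^t\!\!\int_S\varphi_i\varphi_j\,\d m\bigg]\mathrm{I}_{d\times d},\label{eq:id1}\\
\E\bigg[\Psi\int_s^t(Y_r+Q_r-\eta)\d r\bigg]=0,\label{eq:id2}\\
\E[\Psi\eta N_{s,t}(\varphi_j)]=\E\bigg[\Psi\int_s^t\!\!\int_Sz\varphi_j(\theta)\,\d m\bigg].\label{eq:id3}
\end{gather}
For $\Xi^n$ in place of $\Xi$, we have $Y^n_r+Q_r(\Xi^n)=\Mc^n_r$ and $\eta(\Xi^n)=\Mc^n_T$. The identities then hold because $\Mc^n$ and $N^n(\varphi_j)$ are martingales with $[\Mc^n,N^n(\varphi_j)]=\int\!\int z\varphi_j\,\d m^n$. All the integrands are Carath\'eodory, and bounded in $\L^q$ for $q\in(1,p)$. The claim follows from Lemma \ref{lem:young}.$(i)$. In the same way, $\E[\eta]=\lim_nV^a(\zeta_n)$.

\medskip
\emph{Step 3: the limiting equation.} For $t<T$, let $\Fc_t$ be the usual augmentation of $\sigma(\Xi_{|t})$, and let $\Fc_T$ be the completed Borel $\sigma$-algebra. All terms in \eqref{eq:id1}--\eqref{eq:id3} other than $\Psi$ are continuous in $s$ in $\L^1$. Hence the identities extend to all bounded $\Fc_s$-measurable $\Psi$.

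The measure $m$ is adapted, so we may choose the kernel $(m_t)_t$ predictable. By \eqref{eq:id1}, the $N(\varphi_j)$ are continuous martingales with brackets $\int\!\int\varphi_i\varphi_j\,\d m\,\mathrm{I}_{d\times d}$. The span of $(\varphi_j)_j$ is dense in $\L^2$ of every finite measure on $S$. By isometry, $N$ therefore extends to a continuous martingale measure on $S$ with intensity $m$.

Let $\Mc$ be the c\`adl\`ag martingale $\E[\eta|\Fc_\cdot]$, and note that $\eta\in\L^p$. By \eqref{eq:id2}, the process $\int_0^\cdot(Y_r+Q_r-\Mc_r)\d r$ is a continuous martingale of finite variation, so it vanishes. We may thus take $\Mc-Q$ as the representative of $Y$. Then $Y_T=\zeta$, $\sup_t|Y_t|\in\L^p$ and $\E[Y_0]=\E[\eta]$. By \eqref{eq:id3}, $[\Mc,N(\varphi_j)]=\int\!\int z\varphi_j\,\d m$. Consequently, the martingale
\[
L\coloneqq\Mc-\Mc_0-\int_0^\cdot\!\!\int_Sz\cdot N(\d\theta,\d s)
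\]
satisfies $[L]_T^{1/2}\in\L^p$ and is orthogonal to every $N(\varphi_j)$, hence to $N$. We never claim that $\int|z|^2\d m^n$ converges to $\int|z|^2\d m$. Any defect is carried by $L$.

\medskip
\emph{Step 4: incentive compatibility.} For $x\in\R^{1+2d}$ and $c>0$, the set $\{(t,w):\mathrm{dist}(x,\Gamma_t(w))<c\}$ is the projection of a Borel set, and thus universally measurable. The distance is $1$--Lipschitz-continuous in $x$. Considering rational $x$, we see that it is Borel-measurable in $(t,w,x)$ once a Borel $\d t\otimes\W$-null set of $(t,w)$ is discarded. As in Step 2, the bounded functional
\[
\int_0^T\!\!\int_S1\wedge\mathrm{dist}\big((Y_t,z,l),\Gamma_t(W)\big)m_t(\d\theta)\d t
\]
is then Carath\'eodory. It vanishes at $\Xi^n$ by Proposition \ref{prop:bsde}, so it vanishes $\P$--a.s. Since $\Gamma_t(W)$ is closed,
\begin{equation}\label{eq:support}
(Y_t,z,l)\in\Gamma_t(W),\quad\text{for $m$--a.e. }(t,z,l),\ \P\text{--a.s.}
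\end{equation}

\emph{Step 5: recovering a white noise.} We use the construction of \cite[Section III]{EM}. Take a predictable $\theta_t(v)=(Z_t(v),\Lambda_t(v))$ mapping the Lebesgue measure to $m_t$. Extend the space by an independent white noise $M'$. For a Borel set $B\subset V$, let $\pi_t(\theta,B)\in[0,1]$ be a predictable version of the conditional probability of $B$ given $\theta_t(\cdot)=\theta$, under the Lebesgue measure. Set
\[
M_t(B)\coloneqq\int_0^t\!\!\int_S\pi_s(\theta,B)N(\d\theta,\d s)+\int_0^t\!\!\int_V\big(\1_B(v)-\pi_s(\theta_s(v),B)\big)M'(\d v,\d s).
\]
Conditional expectation is an orthogonal projection in $\L^2(V)$. Hence $[M^i(B),M^j(B')]_t=\1_{\{i=j\}}|B\cap B'|t$, so that $M$ is a white noise, with $M(V)=N(1)=W$. For $\varphi(\theta)=z$ or $\varphi(\theta)=l$, we have
\[
\bigg[M(B),\int_0^\cdot\!\!\int_S\varphi\cdot N(\d\theta,\d s)\bigg]=\int_0^\cdot\!\!\int_B\varphi(\theta_s(v))\d v\,\d s.
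\]
It follows that the difference of $\int\!\int\varphi(\theta_s(v))\cdot M(\d v,\d s)$ and $\int\!\int\varphi\cdot N(\d\theta,\d s)$ has zero bracket, so the two are equal. Moreover, $L$ is orthogonal to $N$ and to $M'$, hence to $M$. Thus $(Y,Z,L)$ is the solution of \eqref{eq:bsde} on this basis, and $V^a(\zeta)=\E[Y_0]=\lim_nV^a(\zeta_n)$.

\medskip
\emph{Step 6: conclusion.} By the Jankov--von Neumann theorem \cite[Proposition 7.49]{BS}, there is a universally measurable map which assigns to each $(t,w,y,z,l)$ with $(y,z,l)\in\Gamma_t(w)$ a maximiser $u$ of $h_t(w,y,z,\cdot)$ such that $\lambda_t(w,u)=l$. Replace it by a Borel map, equal to it almost everywhere for the image of $\d t\otimes\d v\otimes\P$ under $(t,W_{\cdot\wedge t},Y_t,Z_t(v),\Lambda_t(v))$, and call $A_t(v)$ its value at that point. By \eqref{eq:support} and Proposition \ref{prop:bsde}, $A$ is an optimal response to $\zeta$, and
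\[
\log D^A=\sum_{i=1}^dN^i_T(l^i)-\frac12\int_0^T\!\!\int_S|l|^2\d m.
\]
This is a continuous function of $\Xi$, and $\log D^{A_n}$ is the same function of $\Xi^n$. Hence the contracts converge. \qed

\section{Proof of Theorem \ref{thm:density}}\label{app:density}

Fix $1<q<p\le p_0$ with $\zeta\in\L^p$, and let $(Y,Z,L)$ solve \eqref{eq:bsde}. In Steps 1--4 we ignore \eqref{eq:bounds} and show that
\begin{equation}\label{eq:claim}
\text{there are classical contracts }\cf_n\to\cf\text{ with }\limsup_{n\to\infty}\|\zeta_n\|_q\le\|\zeta\|_q.
\end{equation}
The dependence of $Z$ on $v$ is reproduced by fast switching in time, as in the chattering lemma of \cite{ENJ}. The martingale $L$ is reproduced by large sensitivities on short time windows.

\medskip
\emph{Step 1: discretisation.} For $r$ a power of $2$, let $t_i\coloneqq iT/r$, and let $V_1,\dots,V_r$ be the consecutive intervals of length $1/r$ in $V$. By density of simple integrands, we can choose bounded $\Fc_{t_i}$-measurable variables $Z^j_i$, with $Z^j_0=Z^j_r=0$, such that $Z'\coloneqq\sum_{i<r}\sum_jZ^j_i\1_{(t_i,t_{i+1}]\times V_j}$ satisfies $\|(0,Z'-Z,0)\|_p\to0$ as $r\to\infty$. Set $y_0\coloneqq\E[Y_0]$ and
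\[
\Delta_1\coloneqq Y_0-y_0+L_{t_1},\qquad\Delta_i\coloneqq L_{t_i}-L_{t_{i-1}},\ i\ge2,\qquad\Mc'_t\coloneqq\int_0^t\!\!\int_VZ'\cdot M(\d v,\d s)+\sum_{1\le i\le r,\ t_i\le t}\Delta_i.
\]
Let $Y'$ solve the forward equation $Y'_t=y_0-\int_0^t\int_VH_s(W,Y'_s,Z'_s(v))\d v\,\d s+\Mc'_t$, and put $D'\coloneqq D(Y',Z')$. As $r\to\infty$, the sum in $\Mc'_t$ converges to $Y_0-y_0+L_t$ at every continuity point $t>0$ of $L$. It is equal to it at $T$, and it is dominated in $\L^p$. By Gronwall's lemma, $Y'\to Y$ in $\L^p(\d t\otimes\P)$ and $Y'_T\to\zeta$ in $\L^p$. By Lemma \ref{lem:stab}, $D'\to D^A$ in probability.

By a diagonal argument, it now suffices to fix $r$ and to approximate $(W,Y'_T,D')$ in law by classical contracts with $V^a(\zeta_n)=y_0$ and $\|\zeta_n\|_q\to\|Y'_T\|_q$.

\medskip
\emph{Step 2: independent randomisers.} Let $\mu_i$ be the path of increments of $(M(V_j))_{j\le r}$ over $[t_{i-1},t_i]$, which is independent of $\Fc_{t_{i-1}}$. Set $\rho_i\coloneqq(\Delta_i,Z^1_i,\dots,Z^r_i)$. A bounded function of $\mu_i$ is a constant plus a stochastic integral against $M$ over $(t_{i-1},t_i]$. Since $L$ is orthogonal to $M$, and $Y_0$ is independent of $\mu_1$, we get
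\[
\E[\Delta_i\,|\,\mu_1,\dots,\mu_i,\rho_1,\dots,\rho_{i-1}]=0.
\]
The law of $(W,Y'_T,D')$ is determined by that of $(\mu_i,\rho_i)_{i\le r}$. We may therefore change the probability space, and generate each $\rho_i$ from its conditional law as a Borel function of $(\mu_1,\dots,\mu_i,\rho_1,\dots,\rho_{i-1})$ and of $B^i$. Here $B^1,\dots,B^r$ are $d$-dimensional Brownian motions on $[0,1]$, independent of each other and of the $\mu_i$. Then
\begin{equation}\label{eq:centred}
\E[\Delta_i\,|\,\mu_1,\dots,\mu_r,B^1,\dots,B^{i-1}]=0.
\end{equation}
Let $\Hc_t$ be the completed $\sigma$-algebra generated by the $M(V_j)$ up to time $t$ and by the $B^i$ with $t_i\le t$.

\medskip
\emph{Step 3: a single Brownian motion.} For $n\ge2$, cut $[0,T]$ into blocks of length $\delta\coloneqq T/(rn)$. Call the blocks $(t_i-\delta,t_i]$ \emph{windows}, and let $O_n$ be their union. We define a continuous process $W^n$ through its increments. On the $i$-th window it runs through $\sqrt\delta B^i_{\cdot/\delta}$. Every other block $(s,s+\delta]$ is cut into $r$ equal pieces, and on the $j$-th piece $W^n$ runs through $u\longmapsto M_{s+ru}(V_j)-M_s(V_j)$, $u\in[0,\delta/r]$. Then $W^n$ is a Brownian motion. Let $(\Hc^n_t)_t$ be its augmented filtration, and let $E^n_j$ be the union of the $j$-th pieces. By continuity of paths, almost surely and uniformly in time,
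\[
M^{n,j}\coloneqq\int_0^\cdot\1_{E^n_j}\d W^n\longrightarrow M(V_j),\qquad W^n\longrightarrow W.
\]
Besides, $\1_{E^n_j}\to1/r$ in the weak-$\star$ topology of $\L^\infty([0,T])$.

The $\sigma$-algebra $\Hc^n_t$ contains the one generated by the increments of the $M(V_j)$ within the intervals $[t_{i-1},(t_i\wedge t)-\delta]$ and by the $B^i$ with $t_i\le t$. The latter increases to $\Hc_t$. Hence
\begin{equation}\label{eq:filtr}
\E[\beta|\Hc^n_t]\longrightarrow\beta\text{ in }\L^{p'},\quad\text{for every }\Hc_t\text{-measurable }\beta\in\L^{p'},\ p'\in[1,\infty).
\end{equation}
Put $(\Delta^n_i,Z^{n,1}_i,\dots,Z^{n,r}_i)\coloneqq\E[\rho_i|\Hc^n_{t_i}]$ and $Z^{n,j}_0\coloneqq0$. By \eqref{eq:centred}, $\E[\Delta^n_i|\Hc^n_{t_i-\delta}]=0$. Martingale representation thus defines $Z^n$ on the windows, with
\[
\Delta^n_i=\int_{t_i-\delta}^{t_i}Z^n_s\cdot\d W^n_s,\qquad\sup_n\bigg\|\bigg(\int_{O_n}|Z^n_s|^2\d s\bigg)^{1/2}\bigg\|_p<\infty.
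\]
On $E^n_j\cap(t_i,t_{i+1}]$, set $Z^n\coloneqq Z^{n,j}_i$. Let $Y^n$ solve
\[
Y^n_t=y_0-\int_0^tH_s(W^n,Y^n_s,Z^n_s)\d s+\int_0^tZ^n_s\cdot\d W^n_s.
\]
Then $\zeta_n\coloneqq Y^n_T$ is a function of $W^n$, bounded in $\L^p$. It defines a classical contract with value $y_0$, whose density $D_n$ is the stochastic exponential of $\int\lambda^n\cdot\d W^n$, where $\lambda^n_s\coloneqq\hat\lambda_s(W^n,Y^n_s,Z^n_s)$.

\medskip
\emph{Step 4: convergence.} A fixed $t\in[t_i,t_{i+1})$ eventually precedes the next window. Hence $\int_0^tZ^n\cdot\d W^n\to\Mc'_t$ in probability for every $t\in[0,T]$, and also in $\L^1$ because these variables are bounded in $\L^p$. Let $Z'^j$ be the value of $Z'$ on $V_j$. We claim that, for every $t$,
\begin{equation}\label{eq:drift}
\int_0^tH_s(W^n,Y'_s,Z^n_s)\d s\longrightarrow\frac1r\sum_{j=1}^r\int_0^tH_s(W,Y'_s,Z'^j_s)\d s\quad\text{in }\L^1.
\end{equation}
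The windows contribute nothing in the limit, because $H$ grows linearly and $\int_{O_n}|Z^n|\d s\le\sqrt{r\delta}(\int_{O_n}|Z^n|^2\d s)^{1/2}$. By Lemma \ref{lem:young}.$(ii)$, $H_s(W^n,\cdot)\to H_s(W,\cdot)$ locally uniformly, in probability. Together with \eqref{eq:filtr} and uniform integrability, this allows us to replace the integrand on $E^n_j$ by $H_s(W,Y'_s,Z'^j_s)$. The weak-$\star$ convergence of $\1_{E^n_j}$ then gives \eqref{eq:drift}. Consequently
\[
\E[|Y^n_t-Y'_t|]\le\varepsilon_n(t)+C\int_0^t\E[|Y^n_s-Y'_s|]\d s,
\]
where $\varepsilon_n\to0$ pointwise and boundedly. Thus $Y^n_t\to Y'_t$ in $\L^1$ for every $t$, and $\zeta_n\to Y'_T$ in $\L^q$.

Set $\lambda^j_s\coloneqq\hat\lambda_s(W,Y'_s,Z'^j_s)$. By Lemmata \ref{lem:young}.$(ii)$ and \ref{lem:stab}, $\lambda^n-\sum_j\1_{E^n_j}\lambda^j\to0$ in $\L^2(\d t\otimes\P)$. Therefore $\int_0^T|\lambda^n|^2\d s\to\frac1r\sum_j\int_0^T|\lambda^j|^2\d s$ in probability. Given $\varepsilon>0$, choose bounded simple $(\Hc_t)_t$-predictable processes $\beta^j$ within $\varepsilon$ of $\lambda^j$ in $\L^2(\d t\otimes\P)$. Conditioning their coefficients as in \eqref{eq:filtr} gives simple $(\Hc^n_t)_t$-predictable processes $\beta^{n,j}$. The finite sums $\sum_j\int_0^T\beta^{n,j}\cdot\d M^{n,j}$ converge in probability to $\sum_j\int_0^T\beta^j\cdot\d M(V_j)$. By It\^o's isometry, these two expressions are within $C\varepsilon+o(1)$ in $\L^2$ of $\int_0^T\lambda^n\cdot\d W^n$ and $\sum_j\int_0^T\lambda^j\cdot\d M(V_j)$, respectively. Hence $(W^n,\zeta_n,D_n)\to(W,Y'_T,D')$ in probability, which proves \eqref{eq:claim}.

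\medskip
\emph{Step 5: bounds and participation.} If $\zeta=\overline\zeta(W)$ a.s., then $\zeta$ itself defines a classical contract with the same value and density. Otherwise, for $\varepsilon\in(0,1)$, let $\zeta^\varepsilon\coloneqq(\zeta+\varepsilon)\wedge\overline\zeta(W)$. It satisfies \eqref{eq:bounds}, and $V^a(\zeta^\varepsilon)\ge v^a(\zeta^\varepsilon,A)>V^a(\zeta)$. By Proposition \ref{prop:bsde} and Lemma \ref{lem:stab}, the corresponding contracts converge to $\cf$ as $\varepsilon\to0$.

Apply \eqref{eq:claim} to $\zeta^\varepsilon$, realise the resulting classical contracts $\zeta_n$ on a single basis, and set $\tilde\zeta_n\coloneqq(\underline\zeta(W)\vee\zeta_n)\wedge\overline\zeta(W)$. The variable $|\tilde\zeta_n-\zeta_n|$ is a Carath\'eodory function of $(W,\zeta_n)$, which vanishes at $(W,\zeta^\varepsilon)$. By Lemma \ref{lem:young}.$(i)$ it tends to $0$ in probability. It is bounded in $\L^q$, since $\underline\zeta(W)^+$ and $\overline\zeta(W)^-$ are dominated by $|\zeta|$ on the original basis. Hence it tends to $0$ in $\L^{q'}$ for $q'\in(1,q)$. By Proposition \ref{prop:bsde} and Lemma \ref{lem:stab} again, the classical contracts $\tilde\zeta_n$ converge to the contract $\zeta^\varepsilon$. For large $n$ they satisfy $V^a(\tilde\zeta_n)>V^a(\zeta)$ and $\|\tilde\zeta_n\|_{q'}\le\|\zeta\|_q+2$. A diagonal argument in $\varepsilon$ ends the proof. \qed

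\section{Supportive results for Theorem \ref{thm:feedback}}\label{app:sticky}

For sticky Brownian motion without drift, the absence of a strong solution is known \cite{Chi,War97,EP}. A state-dependent Girsanov transformation changes the driving noise, so we give a direct proof for \eqref{eq:sticky}. The idea of comparing two solutions driven by nearby noises comes from Tsirelson \cite{Tsi} and Warren \cite{War99}.

\begin{lemma}\label{lem:sticky}
Equation \eqref{eq:sticky} has a solution on some basis, and every solution satisfies $\|R\|_\infty\le\e^{7T}(\frac52T+2\|W\|_\infty)$. It has no solution on a basis of product type.
\end{lemma}

\begin{proof}
\emph{Step 1: existence and the bound.} By \cite[Theorems 5 and 6]{EP}, the equation $\d R_t=\frac73\1_{\{R_t=0\}}\d t+\1_{\{R_t>0\}}\d B_t$, $R_0=0$, has a non-negative weak solution, where $B$ is a Brownian motion. The variable $\|R\|_\infty$ has Gaussian tails. Novikov's criterion on short intervals thus gives an equivalent measure under which $W\coloneqq\int_0^\cdot(\frac52+7R_t)\d t-B$ is a Brownian motion, and then \eqref{eq:sticky} holds. With an independent white noise $M'$, the formula $M(E)\coloneqq|E|W+M'(E)-|E|M'(V)$, for Borel $E\subset V$, defines a basis.

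For any solution, writing the equation from the last zero before $t$ gives $R_t\le\frac52T+2\|W\|_\infty+7\int_0^tR_s\d s$. Gronwall's lemma yields the bound.

\medskip
\emph{Step 2: perturbing the noise.} Suppose that $R$ is a solution on a basis of product type. Then $W$ is a Brownian motion in the filtration $(\Fc^W_t\vee\Gc)_t$, to which $R$ is adapted. Being continuous, $R$ is a non-anticipative Borel function of $(W,\gamma)$, for a single real $\Gc$-measurable variable $\gamma$. For $\varepsilon>0$, set
\[
W'\coloneqq\int_0^\cdot\big(1-2\cdot\1_{\{0<R_t<\varepsilon\}}\big)\d W_t.
\]
This is a Brownian motion in the same filtration, so $(W',\gamma)$ has the law of $(W,\gamma)$. Applying the same function to $(W',\gamma)$ gives an adapted solution $R'$ of \eqref{eq:sticky} driven by $W'$. As $\varepsilon\to0$, we have $W'\to W$ uniformly in probability. By Lemma \ref{lem:young}.$(ii)$, $R'_t\to R_t$ and $\1_{\{R'_t=0\}}\to\1_{\{R_t=0\}}$ in probability, for every $t$. Since $R'$ has the law of $R$, the convergence also holds in $\L^1$.

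\medskip
\emph{Step 3: a contradiction.} Define $\chi$ on $[0,\infty)$ by $\chi(0)=0$ and $\chi'(x)=((1-x/\varepsilon)^+)^2$, and set $\omega(x)\coloneqq|x|-\chi(|x|)$. Both functions are $C^2$. We have $0\le\chi\le\varepsilon$, $\omega(x)\le|x|$, $|\omega'|\le1$ and $\omega''(x)=-\chi''(|x|)\ge0$. With $\Sigma\coloneqq R+R'$ and $\Delta\coloneqq R-R'$, we claim that
\[
\chi''(\Sigma)\d[\Sigma]+\omega''(\Delta)\d[\Delta]\ge0.
\]
If $R=R'=0$, both brackets are flat. If exactly one of $R$ and $R'$ is positive, then $\Sigma=|\Delta|$ and $\d[\Sigma]=\d[\Delta]$, so the terms cancel. If both are positive, then either $\Sigma\ge\varepsilon$ and $\chi''(\Sigma)=0$, or $0<R<\varepsilon$, in which case $\d W'=-\d W$ and $\d[\Sigma]=0$. This proves the claim.

We apply It\^o's formula to $\chi(\Sigma)+\omega(\Delta)$. Since $b\ge0$, $\chi'\ge0$ and $\chi'(0)=1$, we obtain
\[
\varepsilon+\E[|R_T-R'_T|]\ge2b(0)\,\E\bigg[\int_0^T\1_{\{R_t=R'_t=0\}}\d t\bigg]-\E\bigg[\int_0^T|b(R_t)-b(R'_t)|\d t\bigg].
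\]
Letting $\varepsilon\to0$ and using Step 2, we find $\E[\int_0^T\1_{\{R_t=0\}}\d t]=0$. Then $R_t=\int_0^tb(R_s)\d s-W_t$, which takes negative values near $t=0$ by the law of the iterated logarithm. This contradicts $R\ge0$.
\end{proof}

\end{document}
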